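\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage{palatino}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{{\boldsymbol u}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\mm}{{\boldsymbol m}}
\newcommand{\ff}{{\boldsymbol f}}
\newcommand{\va}{{\boldsymbol a}}
\newcommand{\vb}{{\boldsymbol b}}
\newcommand{\vxi}{{\boldsymbol \xi}}
\newcommand{\vphi}{{\boldsymbol \varphi}}

\begin{document}

\title[Short proofs for the vectorial $p$-Laplacian]{Short proofs of regularity and symmetry for the vectorial $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
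We give short, self-contained and mutually independent proofs of the two principal results of Montoro, Muglia, Sciunzi and Vuono on the system
\[
-\operatorname{\bf div}(|D\uu|^{p-2}D\uu)=\ff(x,\uu)\quad\text{in }\Omega.
\]
Their weighted second order estimate follows from one test function supported away from the critical set, without regularizing the system. Their symmetry theorem follows from one explicit rearrangement, without second order estimates, weighted Sobolev inequalities, comparison principles or moving planes. Both results are obtained under weaker assumptions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded open set and let $p>1$. We study vector fields $\uu=(u^1,\dots,u^N)$ that solve, in the weak sense,
\begin{equation}\label{system}\tag{$p$-$S$}
\begin{cases}
-{\boldsymbol\Delta}_p\uu:=-\operatorname{\bf div}(|D\uu|^{p-2}D\uu)=\ff(x,\uu)&\text{in }\Omega,\\
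\uu=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The critical set of $\uu$ is $Z_\uu=\{x\in\Omega: D\uu(x)=0\}$. Inequalities between vectors, strict or not, are understood componentwise.

Montoro, Muglia, Sciunzi and Vuono \cite{MMSV} proved a weighted estimate for $D^2\uu$, and deduced from it a symmetry theorem for \eqref{system}. Our purpose is to simplify the proofs of both.

\medskip

We begin with regularity. Second order estimates for the system were obtained in \cite{BCDM,CM,M}. The following is \cite[Theorem 1.1]{MMSV}, which extends to systems a scalar estimate of Damascelli and Sciunzi \cite{DS}.

\begin{theorem}\label{thm:second}
Let $\uu\in C^1(\Omega)$ be a weak solution of $-{\boldsymbol\Delta}_p\uu=\ff(x)$ in $\Omega$, with $\ff\in W^{1,q}_{loc}(\Omega)$, where
\[
\text{either}\quad \gamma=0,\ \ q=1,\qquad\text{or}\quad 0<\gamma<n-2,\ \ q>\frac{n}{n-\gamma}.
\]
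Let $0\leq\alpha<\min\{1,p-1\}$. Then $\uu\in W^{2,2}_{loc}(\Omega\setminus Z_\uu)$ and, for open sets $\tilde\Omega\subset\subset\Omega'\subset\subset\Omega$,
\begin{equation}\label{eq:second}
\int_{\tilde\Omega\setminus Z_\uu}\frac{|D\uu|^{p-2-\alpha}\|D^2\uu\|^2}{|x-y|^\gamma}\,dx\leq C\qquad\text{for every }y\in\tilde\Omega.
\end{equation}
The constant depends only on $n,p,\alpha,\gamma,q,\tilde\Omega,\Omega'$, $\|D\uu\|_{L^\infty(\Omega')}$ and $\|D\ff\|_{L^q(\Omega')}$.
\end{theorem}

In \cite{MMSV} the exponent $q$ is written as $n/(n-\gamma-s)$, and $\ff$ is also assumed H\"older continuous. Negative values of $\gamma$ reduce to $\gamma=0$. The estimate of \cite[Theorem 1.2]{MMSV} follows as in that paper; we include the few lines needed.

\begin{corollary}\label{cor:inverse}
In the setting of Theorem \ref{thm:second}, assume that $f^i\geq\tau>0$ in $\Omega$ for some $i$, and let $0<\sigma<\min\{p-1,2p-3\}$. Then $\int_{\tilde\Omega}|D\uu|^{-\sigma}|x-y|^{-\gamma}\,dx$ is bounded uniformly in $y\in\tilde\Omega$. In particular $|Z_\uu|=0$ if $p>3/2$.
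\end{corollary}

The proof of Theorem \ref{thm:second} in \cite{MMSV} solves a regularized system, and returns to $\uu$ through uniform gradient bounds and Schauder estimates. The global estimates of \cite{SSV}, which concern $\gamma=0$ and allow more values of $\alpha$ when $p<2$, also go through a regularized operator. We observe that no approximating problem is needed: the test function can be cut off where $|D\uu|$ is small, and the term this creates has a good sign. The ingredients are known. Truncating near the critical set is the device of \cite{DS}, where each derivative of a scalar solution is truncated separately (see also \cite[Lemma 16]{Le}). The identity \eqref{eq:bochner} below goes back to Uhlenbeck \cite{U}, and the algebra that follows it is that of \cite{M,MMSV}. For $\ff=0$, the system is differentiated on the noncritical set in \cite[Section 5.3]{Kim}.

\medskip

We turn to symmetry. The moving plane method was carried out for the scalar $p$-Laplacian in \cite{DP,DS}, and for \eqref{system} in \cite{LMS,MMSV}. We write $x=(x_1,x')$ and make the following assumptions on $\ff$:
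\begin{enumerate}[label=$(f_\arabic*)$]
\item\label{f1} $\ff$ is continuous on $\overline\Omega\times\R^N$ and even in $x_1$;
\item\label{f2} $\ff(x_1,x',\vxi)<\ff(y_1,x',\vxi)$ whenever $x_1<y_1<0$, $(x_1,x')\in\Omega$ and $\vxi\in\uu(\Omega)$.
\end{enumerate}

\begin{theorem}\label{thm:symmetry}
Let $\Omega$ be convex in the $x_1$-direction and symmetric about $\{x_1=0\}$. Let $\uu\in C^1(\overline\Omega)$ be a nonnegative weak solution of \eqref{system}, and assume \ref{f1}, \ref{f2} and
\begin{equation}\label{eq:order}
\big(u^i(x)-u^i(y)\big)\big(u^j(x)-u^j(y)\big)\geq0\quad\text{for all }i,j\text{ and all }x,y\in\Omega\text{ with }x'=y'.
\end{equation}
Then $\uu$ is even in $x_1$, and nondecreasing in $x_1$ in $\Omega\cap\{x_1<0\}$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:symmetry} contains \cite[Theorem 1.6]{MMSV}. Indeed \eqref{eq:order} is the sign condition assumed there, written with $y=(2\lambda-x_1,x')$. The other assumptions of that theorem are not needed: that $\ff$ be Lipschitz, nonnegative and cooperative with a positive component, that $\partial\Omega$ be smooth, and that $|D\uu|^{p-2}D\uu\in W^{1,2}_{loc}(\Omega)$. We also need no information on $Z_\uu$. By contrast, for $p>2$ the comparison principle \cite[Theorem 1.5]{MMSV} is stated up to the boundary only when $Z_\uu\subset\subset\Omega$.
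\end{remark}

The proof in \cite{MMSV} passes through Theorem \ref{thm:second}, Corollary \ref{cor:inverse}, a weighted Sobolev inequality, a comparison principle in small domains and the moving plane procedure. We use none of these. Instead we build a rearrangement $\vv$ of $\uu$ with the same energy and with $\vv-\uu=O(t)$, where $t$ is a small parameter, and we test the system with $\vv-\uu$. This scheme, including the use of a primitive of $\ff$, is due to Brock, who applied it to scalar equations with $\vv$ the continuous Steiner symmetrization of $\uu$; see \cite{B1,B2} and \cite[Section 3]{B3}. Our contribution is to replace that symmetrization, and the theory behind it, by an explicit recursion that also works for vector fields. The recursion is one pass of bubble sort, and each of its steps exchanges a maximum and a minimum, as in polarization \cite{BS,So}. We have not found it in the literature.

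\medskip

Section \ref{sec:second} contains the proofs of Theorem \ref{thm:second} and Corollary \ref{cor:inverse}. Section \ref{sec:symmetry}, which can be read on its own, contains the proof of Theorem \ref{thm:symmetry}.

\section{Regularity of the second derivatives}\label{sec:second}

\subsection*{Notation}
Vectors of $\R^N$ are in bold, and $\uu_k=\partial\uu/\partial x_k$. The Euclidean scalar product is denoted by a dot for vectors and by a colon for matrices, and $\|D^2\uu\|^2=\sum_k|D\uu_k|^2$. Positive constants $c,C$ may change from line to line. We set
\[
w=|D\uu|,\qquad A(P)=|P|^{p-2}P,\qquad \Lambda=\max\{1,p-1\}.
\]
The weak form of the system is
\begin{equation}\label{eq:weak}
\int_\Omega A(D\uu):D\vphi\,dx=\int_\Omega\ff\cdot\vphi\,dx\qquad\text{for all }\vphi\in C_c^\infty(\Omega).
\end{equation}
By mollification it holds for every bounded $\vphi\in W^{1,2}(\Omega)$ with compact support.

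\begin{proof}[Proof of Theorem \ref{thm:second}]
\emph{Step 1: $\uu\in W^{2,2}_{loc}(\Omega\setminus Z_\uu)$.} This is the usual difference quotient argument. Let $\eta\in C_c^\infty(\Omega\setminus Z_\uu)$ and $\delta_h\uu=\uu(\cdot+he_k)-\uu$. The map $A$ is smooth with positive definite derivative away from $0$, and $D\uu$ is continuous. Hence, on $\operatorname{supp}\eta$ and for small $h$,
\[
\delta_hA(D\uu):\delta_hD\uu\geq c|\delta_hD\uu|^2,\qquad|\delta_hA(D\uu)|\leq C|\delta_hD\uu|,\qquad|\delta_h\uu|\leq C|h|.
\]
Test $-\operatorname{\bf div}\delta_hA(D\uu)=\delta_h\ff$ with $\eta^2\delta_h\uu$. Young's inequality and $\ff\in W^{1,1}_{loc}$ give
\[
\int\eta^2|\delta_hD\uu|^2\leq C\int|\nabla\eta|^2|\delta_h\uu|^2+C\int\eta^2|\delta_h\ff||\delta_h\uu|\leq Ch^2 ,
\]
which proves the claim.

\emph{Step 2: a Caccioppoli inequality.} By Step 1, in $\Omega\setminus Z_\uu$ we have
\[
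-\operatorname{\bf div}\big(w^{p-2}D\uu_k+(p-2)w^{p-3}w_kD\uu\big)=\ff_k,\qquad ww_k=D\uu:D\uu_k ,
\]
and so $|\nabla w|\leq\|D^2\uu\|$. Let $\varphi\in W^{1,2}\cap L^\infty$ be a scalar function with compact support in $\Omega\setminus Z_\uu$. Testing with $\varphi\uu_k$ and summing over $k$, we get
\begin{equation}\label{eq:bochner}
\int w^{p-2}\big(\|D^2\uu\|^2+(p-2)|\nabla w|^2\big)\varphi+\int w^{p-1}\mathcal M\nabla w\cdot\nabla\varphi=\int(D\ff:D\uu)\,\varphi ,
\end{equation}
where $\mathcal M=I+(p-2)w^{-2}(D\uu)^TD\uu$ is symmetric and $0\leq\mathcal M\leq\Lambda I$.

Let $\eta\geq0$ be Lipschitz with compact support in $\Omega$, let $\varepsilon>0$, and choose
\[
\varphi=g(w)\eta^2,\qquad g(w)=w^{-\alpha}(1-\varepsilon/w)^+ .
\]
This is admissible because $g$ vanishes on $[0,\varepsilon]$. The second factor of $g$ is nondecreasing, so $wg'\geq-\alpha g$. Therefore
\[
w^{p-1}\mathcal M\nabla w\cdot\nabla\varphi\geq-\alpha\Lambda w^{p-2}g|\nabla w|^2\eta^2-2\Lambda w^{p-1}g\|D^2\uu\|\,\eta|\nabla\eta| .
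\]
Moreover
\[
\|D^2\uu\|^2+(p-2-\alpha\Lambda)|\nabla w|^2\geq\kappa\|D^2\uu\|^2,\qquad\kappa:=\min\{1,p-1-\alpha\Lambda\},
\]
and $\kappa>0$ precisely because $\alpha<\min\{1,p-1\}$. Thus \eqref{eq:bochner} yields
\[
\kappa\int w^{p-2}g\|D^2\uu\|^2\eta^2\leq2\Lambda\int w^{p-1}g\|D^2\uu\|\,\eta|\nabla\eta|+\int wg|D\ff|\eta^2 .
\]
All these integrals are finite. We use Young's inequality and then let $\varepsilon\downarrow0$, so that $g\uparrow w^{-\alpha}$ in $\Omega\setminus Z_\uu$. The result is
\begin{equation}\label{eq:cacc}
\int_{\Omega\setminus Z_\uu}w^{p-2-\alpha}\|D^2\uu\|^2\eta^2\leq\frac{4\Lambda^2}{\kappa^2}\int_\Omega w^{p-\alpha}|\nabla\eta|^2+\frac2\kappa\int_\Omega w^{1-\alpha}|D\ff|\eta^2 .
\end{equation}

\emph{Step 3: the weight.} Fix $0\leq\psi\in C_c^\infty(\Omega')$ with $\psi=1$ on $\tilde\Omega$, and for $\delta>0$ take
\begin{equation}\label{eq:eta}
\eta(x)=\psi(x)\,(\delta+|x-y|)^{-\gamma/2}.
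\end{equation}
The integrals $\int\eta^2$, $\int|\nabla\eta|^2$ and $\int|D\ff|\eta^2$ are bounded uniformly in $\delta$ and $y$. This is clear if $\gamma=0$. If $\gamma>0$ it follows from $\gamma+2<n$ and from H\"older's inequality, since $\gamma q/(q-1)<n$. The powers of $w$ on the right of \eqref{eq:cacc} are positive, hence bounded in $\Omega'$. Letting $\delta\downarrow0$ we obtain \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inverse}]
Choose $\alpha$ as in Theorem \ref{thm:second} with $\sigma\leq p-2+\alpha$, and $\eta$ as in \eqref{eq:eta}. By Step 1, $w_\varepsilon=\max\{w,\varepsilon\}$ belongs to $W^{1,2}_{loc}(\Omega)$. Testing the $i$-th equation with $\eta^2w_\varepsilon^{-\sigma}$ gives
\[
\tau\int\eta^2w_\varepsilon^{-\sigma}\leq\sigma\int_{\{w>\varepsilon\}}w^{p-2-\sigma}\|D^2\uu\|\eta^2+2\int w^{p-1-\sigma}\eta|\nabla\eta| .
\]
The last integral is bounded because $\sigma<p-1$. The first term on the right is at most
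\[
\frac\tau2\int\eta^2w_\varepsilon^{-\sigma}+\frac{\sigma^2}{2\tau}\int_{\Omega\setminus Z_\uu}w^{2p-4-\sigma}\|D^2\uu\|^2\eta^2 ,
\]
and $w^{2p-4-\sigma}\leq Cw^{p-2-\alpha}$ in $\Omega'\setminus Z_\uu$. We conclude by \eqref{eq:cacc}, letting $\varepsilon,\delta\downarrow0$.
\end{proof}

\section{Rearrangement and symmetry}\label{sec:symmetry}

In this section the assumptions of Theorem \ref{thm:symmetry} are in force. We extend $\uu$ by zero to $\R^n$ and denote by $L$ a Lipschitz constant of its components. We write $r$ for $x_1$ and usually omit $x'$, so that $\uu(r)$ means $\uu(r,x')$.

Condition \eqref{eq:order} and $\uu\geq0$ say that any two values $\va,\vb$ of $\uu$ on a line parallel to the $x_1$-axis are \emph{comparable}: $\va\leq\vb$ or $\vb\leq\va$. Their componentwise maximum $\va\vee\vb$ and minimum $\va\wedge\vb$ are then $\va$ and $\vb$ in some order. Two Lipschitz maps have the same differential a.e.\ on the set where they coincide. Hence, if $\va,\vb$ are Lipschitz maps that are comparable at each point,
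\begin{equation}\label{eq:exchange}
|D(\va\vee\vb)|^p+|D(\va\wedge\vb)|^p=|D\va|^p+|D\vb|^p\quad\text{a.e.}
\end{equation}

Fix $t>0$. We define $\mm$ on $\{r\geq0\}$ and $\vv$ on $\R^n$. First we set
\begin{equation}\label{eq:start}
\mm(r)=\begin{cases}\uu(r)\vee\uu(t-r)&\text{if }0\leq r\leq t/2,\\ \uu(r)\wedge\uu(t-r)&\text{if }t/2\leq r\leq t.\end{cases}
\end{equation}
Then, for $r\geq0$, we set
\begin{equation}\label{eq:sort}
\begin{aligned}
\mm(r+t)&=\uu(r+t)\wedge\big(\uu(-r)\wedge\mm(r)\big),\\
\vv(r)&=\uu(r+t)\vee\big(\uu(-r)\wedge\mm(r)\big),\\
\vv(-r)&=\uu(-r)\vee\mm(r).
\end{aligned}
\end{equation}
In words, $\mm$ carries outwards the smallest value met so far, and the larger values on the right move one step towards the plane $\{r=0\}$.

\begin{lemma}\label{lem:sort}
The maps $\mm$ and $\vv$ are well defined, Lipschitz, and vanish outside $\Omega$. On each line they take only values taken by $\uu$ on that line. Moreover:
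\begin{itemize}
\item[$(i)$] $\big(\vv(-r),\vv(r),\mm(r+t)\big)$ is a permutation of $\big(\uu(-r),\uu(r+t),\mm(r)\big)$ for $r\geq0$;
\item[$(ii)$] $m^i(r)\leq u^i(z)+2Lt$ whenever $|z|\leq r$;
\item[$(iii)$] $|v^i-u^i|\leq2Lt$ in $\R^n$;
\item[$(iv)$] $\int_\Omega|D\vv|^p=\int_\Omega|D\uu|^p$.
\end{itemize}
\end{lemma}

\begin{proof}
The two formulas in \eqref{eq:start} agree at $r=t/2$. Since $\mm(0)=\uu(0)\vee\uu(t)$, at $r=0$ the first line of \eqref{eq:sort} gives $\mm(t)=\uu(0)\wedge\uu(t)$, in agreement with \eqref{eq:start}. The other two lines both give $\vv(0)=\uu(0)\vee\uu(t)$. So the definitions are consistent. Maxima and minima preserve Lipschitz constants, so by induction over the strips $kt\leq r\leq(k+1)t$ both maps are Lipschitz. The same induction shows that they take only values of $\uu$ on the same line.

Consequently \eqref{eq:sort} consists of two exchanges of comparable vectors: first $\uu(-r)$ with $\mm(r)$, then the smaller of these with $\uu(r+t)$. This proves $(i)$.

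Let $r\geq0$ and $(r,x')\notin\Omega$. Then $\uu$ vanishes at $-r$ and on $[r,\infty)$. If $r\leq t/2$ then $\mm(r)=0$ by \eqref{eq:start}; otherwise $0\leq\mm(r)\leq\uu(r)=0$. By $(i)$, also $\vv(\pm r)=0$.

If $r\leq t$, then $\mm(r)$ is a value of $\uu$ on $[0,t]$, so $(ii)$ holds. Suppose that it holds at $r$, and let $|z|\leq r+t$. Then $|z|\leq r$, or $z$ is within $t$ of $r+t$, or $z$ is within $t$ of $-r$. The first line of \eqref{eq:sort} gives $(ii)$ at $r+t$ in each case.

By \eqref{eq:sort}, $\uu(-r)\leq\vv(-r)=\uu(-r)\vee\mm(r)$ and $\uu(r+t)\leq\vv(r)\leq\uu(r+t)\vee\mm(r)$. So $(iii)$ follows from $(ii)$ with $z=\mp r$.

Finally, apply \eqref{eq:exchange} to the two exchanges and integrate over $\{r>0\}$. Reflections and translations preserve the energy, so
\[
\int_{\R^n}|D\vv|^p+\int_{\{r>t\}}|D\mm|^p=\int_{\{r<0\}}|D\uu|^p+\int_{\{r>t\}}|D\uu|^p+\int_{\{r>0\}}|D\mm|^p .
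\]
By \eqref{eq:start} and \eqref{eq:exchange}, $\mm$ and $\uu$ have the same energy in $\{0<r<t\}$. This gives $(iv)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetry}]
It suffices to show that
\begin{equation}\label{eq:goal}
\uu(r,x')\leq\uu(z,x')\qquad\text{whenever }|z|\leq r .
\end{equation}
Indeed $\uu(-x_1,x')$ satisfies the same assumptions, so \eqref{eq:goal} then holds for it too. The two inequalities give symmetry and monotonicity.

\emph{Step 1: testing the system.} The map $\vv-\uu$ is Lipschitz and vanishes outside $\Omega$, so it is an admissible test function. By the convexity of $P\mapsto|P|^p$ and Lemma \ref{lem:sort}$(iv)$,
\begin{equation}\label{eq:test}
\int_\Omega\ff(x,\uu)\cdot(\vv-\uu)=\int_\Omega|D\uu|^{p-2}D\uu:D(\vv-\uu)\leq\frac1p\int_\Omega\big(|D\vv|^p-|D\uu|^p\big)=0 .
\end{equation}

\emph{Step 2: the left-hand side on one line.} Fix $x'$ such that the corresponding section of $\Omega$ is a nonempty interval $(-\ell,\ell)$. The values of $\uu$ on this line form a compact, connected, totally ordered set $\Gamma\subset\R^N$, whose least point is $0$. Thus $\Gamma$ is an arc parametrized by $S(\vxi)=\xi^1+\dots+\xi^N$, and each coordinate is a nondecreasing $1$-Lipschitz function of $S$. All line integrals below are taken along $\Gamma$. For $\va\in\Gamma$ let
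\[
F(r,\va)=\int_0^{\va}\ff(r,\vxi)\cdot d\vxi ,
\]
which is even in $r$. By Lemma \ref{lem:sort}$(iii)$, the arc from $\uu(r)$ to $\vv(r)$ has length at most $2NLt$. Since $\ff$ is uniformly continuous on $\overline\Omega\times\uu(\overline\Omega)$,
\[
\ff(r,\uu(r))\cdot(\vv(r)-\uu(r))=F(r,\vv(r))-F(r,\uu(r))+o(t).
\]
Here and below, error terms are uniform in $r$ and $x'$ as $t\to0$. By Lemma \ref{lem:sort}$(i)$, for $0<r<\ell$,
\[
\sum_{\pm}\big[F(r,\vv(\pm r))-F(r,\uu(\pm r))\big]=\int_{\mm(r+t)}^{\uu(r+t)}\ff(r,\vxi)\cdot d\vxi-\int_{\mm(r)}^{\uu(r)}\ff(r,\vxi)\cdot d\vxi .
\]
Integrate over $r\in(0,\ell)$ and shift $r$ by $t$ in the first term on the right, recalling that $\uu=\mm=0$ for $r\geq\ell$. The values $r<t$ contribute $O(t^2)$ to the second term, since $\uu-\mm=O(t)$ there. We obtain
\begin{equation}\label{eq:line}
\int_{-\ell}^{\ell}\ff(r,\uu)\cdot(\vv-\uu)\,dr=\int_{\{t<r<\ell\}}\int_{\mm(r)}^{\uu(r)}\big[\ff(r-t,\vxi)-\ff(r,\vxi)\big]\cdot d\vxi\,dr+o(t).
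\end{equation}
Call $R(x')$ the double integral on the right. Its integrand is nonnegative: $\mm(r)\leq\uu(r)$ for $r>t$, so $d\vxi\geq0$ along the arc, and $\ff(r-t,\vxi)\geq\ff(r,\vxi)$ by \ref{f1} and \ref{f2}. In particular $R(x')\geq0$.

\emph{Step 3: conclusion.} Suppose that \eqref{eq:goal} fails at $(r_0,x_0')$ for some $|z|\leq r_0$. Then $r_0>0$ and, by comparability, $S(\uu(r_0,x_0'))>S(\uu(z,x_0'))$. By continuity there are $0<s_1<s_2$, $\delta>0$ and a closed ball $B'$ centred at $x_0'$ such that
\[
S(\uu)>s_2\ \text{ on }Q:=[r_0,r_0+2\delta]\times B',\qquad S(\uu(z,\cdot))<s_1\ \text{ on }B'.
\]
In particular $Q\subset\Omega$. Let $t<\min\{r_0,\delta\}$ be small. By Lemma \ref{lem:sort}$(ii)$, $S(\mm)\leq s_1$ on $Q$. Hence, for $(r,x')\in Q$, the arc from $\mm(r)$ to $\uu(r)$ contains $\Gamma'=\Gamma\cap\{s_1\leq S\leq s_2\}$. For $x'\in B'$, $\vxi\in\Gamma'$ and every $i$, the monotonicity of $f^i$ gives
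\begin{align*}
\int_{r_0}^{r_0+2\delta}\big[f^i(r-t,\vxi)-f^i(r,\vxi)\big]dr&=\int_{r_0-t}^{r_0}f^i(r,\vxi)\,dr-\int_{r_0+2\delta-t}^{r_0+2\delta}f^i(r,\vxi)\,dr\\
&\geq t\big[f^i(r_0,\vxi)-f^i(r_0+\delta,\vxi)\big]\geq ct .
\end{align*}
Here $c>0$ is independent of $t$, $x'$ and $\vxi$, by \ref{f1}, \ref{f2} and the compactness of $B'$ and of $\uu(\overline\Omega)\cap\{S\geq s_1\}\subset\uu(\Omega)$. By Fubini's theorem,
\[
R(x')\geq ct\int_{\Gamma'}dS=c(s_2-s_1)t\qquad\text{for }x'\in B'.
\]
Integrating \eqref{eq:line} in $x'$, we find
\[
\int_\Omega\ff(x,\uu)\cdot(\vv-\uu)\geq c(s_2-s_1)|B'|\,t+o(t).
\]
For small $t$ this contradicts \eqref{eq:test}. Hence \eqref{eq:goal} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCDM} A. Balci, A. Cianchi, L. Diening, V. Maz'ya. A pointwise differential inequality and second-order regularity for nonlinear elliptic systems, \emph{Math. Ann.}, 383 (2022), 1775--1824.

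\bibitem{B1} F. Brock. Continuous Steiner-symmetrization, \emph{Math. Nachr.}, 172 (1995), 25--48.

\bibitem{B2} F. Brock. Continuous rearrangement and symmetry of solutions of elliptic problems, \emph{Proc. Indian Acad. Sci. Math. Sci.}, 110 (2000), 157--204.

\bibitem{B3} F. Brock. Symmetry for a general class of overdetermined elliptic problems, arXiv:1512.05126.

\bibitem{BS} F. Brock, A. Yu. Solynin. An approach to symmetrization via polarization, \emph{Trans. Amer. Math. Soc.}, 352 (2000), 1759--1796.

\bibitem{CM} A. Cianchi, V. Maz'ya. Optimal second-order regularity for the $p$-Laplace system, \emph{J. Math. Pures Appl. (9)}, 132 (2019), 41--78.

\bibitem{DP} L. Damascelli, F. Pacella. Monotonicity and symmetry of solutions of $p$-Laplace equations, $1<p<2$, via the moving plane method, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 26 (1998), 689--707.

\bibitem{DS} L. Damascelli, B. Sciunzi. Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations, \emph{J. Differential Equations}, 206 (2004), 483--515.

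\bibitem{Kim} S. Kim. Sharp source thresholds and higher-order Sobolev regularity for degenerate elliptic equations, arXiv:2612.09698.

\bibitem{Le} P. Le. An improved strong comparison principle for singular $p$-Laplace equations, with applications, arXiv:2609.07877.

\bibitem{LMS} R. L\'opez-Soriano, L. Montoro, B. Sciunzi. Symmetry and monotonicity results for solutions of vectorial $p$-Stokes systems, \emph{Trans. Amer. Math. Soc.}, 376 (2023), 3493--3514.

\bibitem{M} M. Mi\'skiewicz. Fractional differentiability for solutions of the inhomogeneous $p$-Laplace system, \emph{Proc. Amer. Math. Soc.}, 146 (2018), 3009--3017.

\bibitem{MMSV} L. Montoro, L. Muglia, B. Sciunzi, D. Vuono. Regularity and symmetry results for the vectorial $p$-Laplacian, arXiv:2311.05388.

\bibitem{SSV} B. Sciunzi, G. Spadaro, D. Vuono. Global second order optimal regularity for the vectorial $p$-Laplacian, arXiv:2502.17067.

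\bibitem{So} A. Yu. Solynin. Continuous symmetrization via polarization, arXiv:1102.1004.

\bibitem{U} K. Uhlenbeck. Regularity for a class of non-linear elliptic systems, \emph{Acta Math.}, 138 (1977), 219--240.

\end{thebibliography}
\end{document}
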